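\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gq}{\mathfrak{q}}
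\newcommand{\gr}{\mathfrak{r}}

\title{Cremona equivalence of singularities and non-reduced schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $X$ and $X'$ be closed subschemes of complex projective space $\P^n$, and let $\varphi$ be an isomorphism between open subschemes of them. The Cremona equivalence problem asks whether $\varphi$ is the restriction of a Cremona transformation of $\P^n$. It is the birational counterpart of the extension problem in affine space, which goes back to Abhyankar and Moh \cite{AM}. There, Kaliman \cite{Ka} and Srinivas \cite{Sr} proved that an isomorphism between $d$-dimensional closed subvarieties of $\Af^n$ extends to an automorphism when $n$ exceeds both $2d+1$ and the dimension of the Zariski tangent bundle. See \cite{KU} for one-dimensional subschemes.

Jelonek \cite{Je} solved the birational problem for varieties of large codimension. Mella and Polastri \cite{MP1} showed that codimension two is enough, and a second proof is given in \cite{CCMRZ}. Mella \cite{Me2} extended the theorem to reduced schemes. Divisors behave differently: by \cite{MP2} every variety of positive dimension at most $14$ has infinitely many inequivalent birational embeddings as a hypersurface. A recent account of the subject is in \cite{Me3}.

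In codimension at least two these results leave two questions. The first is what happens for non-reduced schemes. The second arises already for varieties. The transformations of \cite{MP1,CCMRZ,Me2} are controlled at the generic points, and one would like them to be biregular at a prescribed point, in particular at a singular one. (Local embeddings of smooth germs are studied, in connection with uniform rationality, in \cite{Ba}.) The two questions meet when $X$ has embedded points. They also share their main difficulty. The known proofs project $X$ isomorphically into a smaller space, and this is impossible where the Zariski tangent space has dimension $n$. We answer both, with no assumption on the singularities or on the scheme structure.

\begin{Th}\label{th:one}
Let $X,X'\subset\P^n$ be closed subschemes of dimension at most $n-2$. Let $\varphi:U\to U'$ be an isomorphism between open subschemes of $X$ and $X'$, and let $\Sigma\subset U$ be a finite set of points, closed or not. Then there is a Cremona transformation of $\P^n$ which is an isomorphism between neighbourhoods of $\Sigma$ and $\varphi(\Sigma)$, and which on these neighbourhoods maps $X$ onto $X'$ and restricts to $\varphi$.
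\end{Th}

Taking for $\Sigma$ the associated points, we find that arbitrary subschemes of codimension at least two are Cremona equivalent if and only if they are birational. Taking a single closed point, we get a statement in commutative algebra: \emph{if $I$ and $I'$ are ideals of height at least two in $R=\C[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, then every $\C$-algebra isomorphism $R/I\to R/I'$ lifts to an automorphism of $R$.} For power series this is immediate from the inverse function theorem. For $R$ it is not, because an \'etale lift is rarely birational.

The assumption on the codimension is needed for every germ. The next result shows this, and it also removes the bound on the dimension in \cite{MP2}.

\begin{Th}\label{th:two}
Let $n\geq 2$. A germ of dimension $n-1$ that embeds in $\Af^n$ has infinitely many embeddings that are pairwise not Cremona equivalent. Moreover, every irreducible variety of dimension $n-1$ is birational to infinitely many hypersurfaces of $\P^n$ that are pairwise not Cremona equivalent.
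\end{Th}

So for $n\geq2$ the embedding of a germ in $\Af^n$ is unique up to Cremona equivalence exactly when the germ has no divisorial component.

Theorem~\ref{th:one} is proved by Noetherian induction on the semilocal ring $A$ of $X$ at $\Sigma$. Given an embedding, we find a nonzero ideal $J\subset A$ such that all embeddings congruent to it modulo $J$ are equivalent. The induction passes through non-reduced schemes even when $X$ is a variety. If a component of top dimension is generically non-reduced, $J$ is nilpotent and the problem is linear. It is solved by a computation with shears, of the kind used in \cite{An} and \cite{AL}. Otherwise we change one coordinate at a time, as in \cite{Ka,Sr,MP1,CCMRZ}, by adding elements of the conductors of the coordinate projections. The main point is to keep all the intermediate projections finite. For this we use a version of the cone construction in Chow's moving lemma, and two auxiliary general embeddings. For Theorem~\ref{th:two} we follow the Noether--Fano strategy of \cite{MP1,MP2}, with general endomorphisms of $\P^n$ in place of general projections.

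\section{Preliminaries}

We work over the complex field and write $\Af^n=\{x_0\neq0\}\subset\P^n$. An inequality $\dim T\leq k$ with $k<0$ means that $T$ is empty.

A \emph{germ} is the semilocal ring $A$ of an affine scheme of finite type at a nonempty finite set $\Sigma$ of closed points. We denote by $\gr$ its Jacobson radical. A tuple $c\in A^k$ defines a morphism $\Spec A\to\Af^k$ and a homomorphism
$$\O_{\Af^k,c(\Sigma)}\longrightarrow A,\qquad H\longmapsto H(c),$$
from the semilocal ring of $\Af^k$ at $c(\Sigma)$. Let $B(c)\subset A$ be its image. For a form $G$ we put $G(c)=G(1,c_1,\dots,c_k)$.

\begin{definition}
A tuple $a\in A^n$ is an \emph{embedding} if $B(a)=A$. Two embeddings $a,b\in A^n$ are \emph{Cremona equivalent}, written $a\sim b$, if $b=\omega\circ a$ for a Cremona transformation $\omega$ of $\P^n$ which is an open immersion on a neighbourhood of $a(\Sigma)$.
\end{definition}

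Let $a$ be an embedding. We put $P=a(\Sigma)$ and $R=\O_{\Af^n,P}$, and we let $X_a\subset\P^n$ be the scheme-theoretic image of $\Spec A$. Then $A=\O_{X_a,P}$, and every component of $X_a$ meets $P$. A nonzero vector $v\in\C^n$ is also viewed as a point at infinity, and $\pi_v$ is the projection from it. Let $R_v\subset R$ be the semilocal ring of $\Af^n/\C v$ at $\pi_v(P)$, and let $B_v(a)=B(\pi_v\circ a)$ be its image in $A$.

\begin{lemma}\label{lem:shear}
Let $a$ be an embedding and $\ell$ a linear form with $\ell(v)=1$. Let $H=H_0+H_1\ell$, where $H_0,H_1\in R_v$ and $1+H_1$ has no zero on $P$. Then $a+H(a)v$ is an embedding equivalent to $a$. In particular $a+hv\sim a$ for every $h\in B_v(a)$.
\end{lemma}
\begin{proof}
In the coordinates $(y,\ell)$, with $y=\pi_v(x)$, the map $x\mapsto x+H(x)v$ is $(y,\ell)\mapsto (y,(1+H_1(y))\ell+H_0(y))$. It is an automorphism of the open set where $H_0$ and $H_1$ are regular and $1+H_1\neq0$.
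\end{proof}

Let $X\subset\P^n$ be a closed subscheme and $v\notin X$, so that $\pi_v:X\to\P^{n-1}$ is finite. We call $x\in X$ \emph{$v$-simple} if the scheme-theoretic fibre through $x$ is a single reduced point. By Nakayama's lemma the cokernel $\cM_v$ of $\O_{\P^{n-1}}\to\pi_{v*}\O_X$ is supported exactly on the image of the points that are not $v$-simple. In particular the $v$-simple points form an open set.

\begin{lemma}\label{lem:proj}
Let $\dim X\leq n-2$ and $x\in X\cap\Af^n$. For general $v$ the line joining $v$ and $x$ meets $X$ only at $x$, and if $X$ is smooth at $x$ then $x$ is $v$-simple. Consequently, if $a$ is an embedding, $\dim A\leq n-2$ and $v$ is general, then $A$ is finite over $B_v(a)$ and $\pi_v$ maps $(X_a)_{\rm red}$ birationally onto its image.
\end{lemma}
\begin{proof}
The lines joining $x$ to other points of $X$ meet the hyperplane at infinity in a set of dimension at most $n-2$. So do the tangent lines at a smooth point. This proves the first assertion. Applied to the points of $P$, it shows that $A$ is the semilocalization of $\pi_{v*}\O_{X_a}$ at $\pi_v(P)$. Applied to a smooth point on each component of $(X_a)_{\rm red}$, it gives the birationality.
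\end{proof}

An element of the conductor survives a small perturbation, provided the perturbed map is still finite.

\begin{lemma}\label{lem:conductor}
Let $c\in A^k$ and $\gamma\in A$. Assume that $A$ is finite over $B(c)$ and $\gamma A\subset B(c)$. Then there is $s\geq1$ with the following property: if $c'\equiv c \bmod \gamma\gr^s$ and $A$ is finite over $B(c')$, then $\gamma A\subset B(c')$.
\end{lemma}
\begin{proof}
Let $\gn$ be the Jacobson radical of $O=\O_{\Af^k,c(\Sigma)}$, and let $\gq\subset A$ be the ideal generated by the $H(c)$ with $H\in\gn$. Since $A/\gq$ has finite dimension, there is $s\geq1$ with $\gr^s\subset\gr\gq$. For $c'$ as in the statement we have $c'(\Sigma)=c(\Sigma)$ and $H(c')\equiv H(c)\bmod\gamma\gr^s$ for all $H\in O$. By Nakayama's lemma the $H(c')$ with $H\in\gn$ also generate $\gq$.

View $\gamma A$ as an $O$-module through $c'$. It is finite, and $\gn\cdot\gamma A=\gamma\gq$. Choose $\epsilon_1,\dots,\epsilon_r\in A$ spanning $A/\gq$ and write $\gamma\epsilon_j=H_j(c)$ with $H_j\in O$. Then $H_j(c')\in\gamma\epsilon_j+\gamma\gq$. By Nakayama's lemma again, the $H_j(c')$ generate $\gamma A$ over $O$. Hence $\gamma A\subset B(c')$.
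\end{proof}

To handle nilpotents we need the following linear algebra, compare \cite{An,AL}.

\begin{lemma}\label{lem:span}
Let $F\supset\C$ be a field, $N\subset (F^n)^*$ a subspace of dimension at least two, $\Omega\subset\C^n$ a nonempty Zariski open set, and $m\geq2$. Then $\Sym^mN\otimes_F F^n$ is spanned by the tensors $\eta^{m-1}\xi\otimes v$, where $v\in\Omega$, $\xi,\eta\in N$ and $\eta(v)=0$.
\end{lemma}
\begin{proof}
Consider a functional that kills these tensors, and view it as a linear map $\Phi:\Sym^mN\to(F^n)^*$. Let $\eta,\zeta\in N$ be independent and let $\xi\in N$. The polynomial
$$v\longmapsto\Phi\big((\zeta(v)\eta-\eta(v)\zeta)^{m-1}\xi\big)(v)$$
vanishes on $\Omega$, so it vanishes on $F^n$. Restricting it to the hyperplane $\eta(v)=0$ we get $\Phi(\eta^{m-1}\xi)\in F\eta$. This holds for all $\eta,\xi\in N$.

Now let $\eta$ and $\xi$ be independent. Then $\Phi((\eta+t\xi)^m)=\lambda(t)(\eta+t\xi)$ for a polynomial $\lambda$. The coefficient of $t$ gives
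$$m\Phi(\eta^{m-1}\xi)=\lambda'(0)\eta+\lambda(0)\xi.$$
The left side lies in $F\eta$. Therefore $\lambda(0)=0$, that is $\Phi(\eta^m)=0$. The $m$-th powers span $\Sym^mN$, so $\Phi=0$.
\end{proof}

We close the section with the case from which the induction starts.

\begin{lemma}\label{lem:base}
If $\gr^2=0$ and $n\geq2$, any two embeddings $a,b\in A^n$ are equivalent.
\end{lemma}
\begin{proof}
Choose linear coordinates each of which separates the points of $a(\Sigma)$ and separates those of $b(\Sigma)$. Adding to $x_1$ a polynomial in $x_2$, and then to the other coordinates polynomials in $x_1$, we may assume $a\equiv b\bmod\gr$.

The ring $A$ is a product of local rings $A_p$, with $p\in P$. The entries of $a-p$ span the maximal ideal of $A_p$ as a vector space, and so do those of $b-p$. Hence $b-p=T_p(a-p)$ in $A_p$, with $T_p\in{\rm GL}_n(\C)$. This group is generated by the invertible maps $x\mapsto x+\xi(x)e_i$, where $\xi$ is linear and $e_i$ is a basis vector. It is enough to realize one such map at $p$ without changing the embedding at the other points. Take $j\neq i$, and a polynomial $\chi(x_j)$ equal to $1$ at $p$ and with a double zero at the other points of $P$. Then apply Lemma~\ref{lem:shear} with $v=e_i$ and $H=\chi(x_j)\xi(x-p)$.
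\end{proof}

\section{Schemes of codimension at least two}

In this section we prove Theorem~\ref{th:one}. Throughout, $A$ is a germ of dimension $d\leq n-2$ and $a\in A^n$ is an embedding. A \emph{top prime} is a prime $\gp\subset A$ with $\dim A/\gp=d$. We begin with germs that are non-reduced at some top prime.

\begin{proposition}\label{pro:nonreduced}
Assume that $\gr^2\neq0$ and that $A_\gp$ is not a field for some top prime $\gp$. Then there is a nonzero ideal $J\subset\gr$ such that every embedding $b\equiv a\bmod J$ is equivalent to $a$.
\end{proposition}
\begin{proof}
Let $m\geq1$ be the largest integer with $\gp^mA_\gp\neq0$. If $d=0$, then since $\gr^2\neq0$ we can and do choose $\gp$ with $m\geq2$. Let $F$ be the residue field of $\gp$. In a minimal primary decomposition of $0$, let $\ga$ be the intersection of the components other than the $\gp$-primary one. Then $\ga\not\subset\gp$, the ideal $\ga\cap\gp$ is nilpotent, and $\ga$ injects in $A_\gp$. Put $M=\ga\cap\gp^m$. We have $M\subset\gr$, $\gp M=0$ and $M^2=0$. Moreover $M$ is a torsion-free $A/\gp$-module with $M\otimes F=\gp^mA_\gp$.

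Let $\gP\subset R$ be the preimage of $\gp$, and let $N=\gP R_\gP/\gP^2R_\gP$. By taking differentials we identify $N$ with a subspace of $(F^n)^*$ of dimension $n-d\geq2$. There is a natural surjection $\Sym^mN\to M\otimes F$.

Let $v$ be general and $\ell(v)=1$. By Lemma~\ref{lem:proj} the ring $A/\gp$ is finite and birational over the image of $R_v$. So there is an element $\xi_v=V_1\ell+V_0\in\gP$ with $V_0,V_1\in R_v$ and $V_1\notin\gP$. Its differential does not vanish on $v$. Hence $N_v=\{\eta\in N:\eta(v)=0\}$ has dimension $n-d-1$. This is the height of $\gP\cap R_v$, so the differentials of the elements of $\gP\cap R_v$ span $N_v$.

Distinct top primes have distinct contractions to $B_v(a)$, and $A$ is finite over $B_v(a)$. So no prime containing $\ga$ lies over $\gp\cap B_v(a)$, and there is $E_v\in R_v$ with $E_v(a)\in\ga\setminus\gp$. If $d\geq1$ we also arrange that $E_v$ vanishes on $P$. Let $L_v\subset R$ be the $R_v$-module generated by the products
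$$E_v\,\eta_1\cdots\eta_{m-1}\,\xi,\qquad \eta_k\in\gP\cap R_v,\quad \xi\in(\gP\cap R_v)\cup\{\xi_v\}.$$
Every $H\in L_v$ has the form $H_0+H_1\ell$ with $H_0\in R_v$ and $H_1\in E_v(\gP\cap R_v)^{m-1}$. The function $H_1$ vanishes on $P$. Indeed, if $d\geq1$ then $E_v$ does, and if $m\geq2$ then $H_1(a)$ is nilpotent. Lemma~\ref{lem:shear} therefore gives
\begin{equation}\label{eq:move}
a'+H(a')v\sim a'\quad\text{for all $H\in L_v$ and all embeddings $a'\equiv a\bmod M$.}
\end{equation}

The set $L_v(a)=\{H(a):H\in L_v\}$ is an $R_v$-submodule of $M$. Its $F$-span is the image of $N_v^{m-1}N$ in $M\otimes F$. Multiplying $L_v(a)$ by the conductor of $A/\gp$ over the image of $R_v$, which is nonzero, we obtain an $A$-submodule $M_v\subset L_v(a)$ with the same $F$-span.

\smallskip
\emph{Case $m\geq2$.} By Lemma~\ref{lem:span} there are general vectors $v_1,\dots,v_r$ such that $\sum M_{v_k}v_k$ has full rank in $M^{\oplus n}$. So it contains $(fM)^{\oplus n}$ for some $f\in A\setminus\gp$. Put $J=fM\neq0$. If $b\equiv a\bmod J$, then $b-a=\sum H_k(a)v_k$ with $H_k\in L_{v_k}$. Since $H_k\in\gP^2$ and $\gp M=M^2=0$, Taylor's formula gives $H_k(a')=H_k(a)$ whenever $a'\equiv a\bmod M$. Thus $r$ applications of \eqref{eq:move} lead from $a$ to $b$.

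\smallskip
\emph{Case $m=1$.} Here $d\geq1$. Take a general basis $v_1,\dots,v_n$. Each $M_{v_i}$ has full rank in $M$, so they all contain $M'=fM$ for some $f\in A\setminus\gp$. Let $\gn_i$ be the Jacobson radical of $R_{v_i}$, and choose $s$ with $\gr^s\subset\gn_iA$ for all $i$. Put $J=\gr^sM'$. It is nonzero because $\gr\not\subset\gp$.

Let $L_i'=\{H\in L_{v_i}:H(a)\in M'\}$, so that $L_i'(a)=M'$, and let $a'\equiv a\bmod J$. The ring $R_{v_i}$ acts on $M$ in the same way through $a$ and through $a'$, and $M'$ is a finite $R_{v_i}$-module. For $H\in L'_i$ we have $H(a')-H(a)\in J\subset\gn_iM'$. By Nakayama's lemma $L_i'(a')=M'$. So by \eqref{eq:move} we may add to $a'$ any element of $Jv_i$. Doing this for $i=1,\dots,n$ we pass from $a$ to any $b\equiv a\bmod J$.
\end{proof}

The remaining case requires some projective geometry.

\begin{proposition}\label{pro:reduced}
Assume that $d\geq1$ and that $A_\gp$ is a field for every top prime $\gp$. Then there is a nonzero $g\in\gr$ such that every embedding $b\equiv a\bmod g$ is equivalent to $a$.
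\end{proposition}
\begin{proof}
Put $X=X_a$. For an embedding $c$, let $Z_c$ be the reduced union of the $d$-dimensional components of $X_c$. Choose a general basis $e_1,\dots,e_n$ of $\C^n$, with coordinates $x_1,\dots,x_n$, and write $\pi_i$ and $B_i$ for $\pi_{e_i}$ and $B_{e_i}$. For $p\in P$ and a proper subset $S\subset\{1,\dots,n\}$ put
$$\Lambda_{p,S}=\{x_j=p_jx_0\ \text{ for all } j\in S\}\subset\P^n.$$
This is a general linear space of codimension $|S|$ through $p$, so
\begin{equation}\label{eq:X}
\dim\big((X\cap\Lambda_{p,S})\setminus P\big)\leq d-|S|.
\end{equation}
Let $Q$ be the finite set of points of $X\setminus P$ that lie on some $\Lambda_{p,S}$ with $|S|=d$.

\begin{claim}
The points of $Q$ lie on $Z_a$, are smooth points of $X$, and are $e_i$-simple for every $i$.
\end{claim}
\begin{proof}
These are constructible conditions on the basis, and we may check them for one triple $p,S,i$ at a time. The space $\Lambda=\Lambda_{p,S}$ is spanned by $p$ and the $e_j$ with $j\notin S$. Away from $p$ it misses any given closed set of dimension less than $d$. So it meets $X\setminus P$ only in smooth points of $X$ that lie on $Z_a\cap\Af^n$.

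If $i\in S$, choose $\Lambda$ first and then $e_i$, and apply Lemma~\ref{lem:proj}. If $i\notin S$, choose $e_i$ first. By Lemma~\ref{lem:proj} the set $D$ of points that are not $e_i$-simple has dimension less than $d$. Now $\Lambda$ is the cone over a general subspace of codimension $d$ through $\pi_i(p)$, and this subspace misses $\pi_i(D)\setminus\{\pi_i(p)\}$. The only point of $X$ over $\pi_i(p)$ is $p$.
\end{proof}

On each component of $Z_a$ choose a point outside $P$ with the same properties, and add it to $Q$. For each $i$ choose a form $\Gamma_i$ on $\P^{n-1}$ that annihilates $\cM_{e_i}$ and has no zero on $\pi_i(Q)$. Then $\gamma_i=\Gamma_i(\pi_i\circ a)$ satisfies $\gamma_iA\subset B_i(a)$. Let $s$ be an integer for which Lemma~\ref{lem:conductor} holds for all the pairs $(\pi_i\circ a,\gamma_i)$. Choose a form $\Gamma_0$ with no zero on $Q$, which vanishes to order at least $s$ at $P$ and vanishes on the irreducible components of $X$ of dimension less than $d$. We set
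$$g=\Gamma_0(a)\,\gamma_1\cdots\gamma_n .$$
Then $g\in\gamma_i\gr^s$ for all $i$. It lies in no top prime, and it lies in all the other minimal primes.

Let $Y\subset X$ be the scheme-theoretic image of $\Spec A/gA$. It depends only on $a$ modulo $g$. We have $P\subset Y$, $Y\cap Q=\emptyset$ and $\dim Y<d$. Furthermore:
\begin{equation}\label{eq:Y}
\text{every closed subvariety $T\subset Y\cap\Lambda_{p,S}$ of dimension $d-|S|\geq0$ meets $P$.}
\end{equation}
Indeed, choose $S'\supset S$ with $|S'|=d$. Then $T$ meets $\Lambda_{p,S'}$ at a point of $X$ which is not in $Q$, and hence is in $P$.

Now let $b\equiv a\bmod g$ be an embedding. The coordinates were chosen before $b$, so we first have to move $b$ into general position.

\begin{claim}
Replacing $b$ by an equivalent embedding, congruent to it modulo $g$, we may assume that for all $p$ and $S$
\begin{equation}\label{eq:Zb}
\dim\big((Z_b\cap\Lambda_{p,S})\setminus P\big)\leq d-|S|.
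\end{equation}
\end{claim}
\begin{proof}
Take a general point $q\in\P^n$ and homogeneous coordinates $(y:t)$, where $y=(y_0,\dots,y_{n-1})$, with $q=(0:1)$. Let $\Xi(y)$ be a linear form with no zero on $P$. Let $\Theta(y)$ be a general form of degree $k+1\gg0$ in the ideal of the scheme-theoretic projection of $Y$ from $q$. The map
$$\theta(y:t)=(\Xi^ky:\Xi^kt+\Theta)$$
is an automorphism of $\{\Xi\neq0\}$, and there it is the identity on the scheme $Y$. So $b'=\theta\circ b$ is equivalent to $b$ and $b'\equiv b\bmod g$.

Let $\Lambda=\Lambda_{p,S}$ with $S\neq\emptyset$, and suppose that $\dim((Z_b\cap\Lambda)\setminus P)\leq e$. We show that
$$\dim\big((Z_{b'}\cap\Lambda)\setminus P\big)\leq\max\{e-1,\ d-|S|\}.$$
Repeating the construction $d+1$ times then proves the claim.

Let $\Lambda^+$ be the span of $q$ and $\Lambda$, and let $t-\lambda(y)$ be a linear form vanishing on $\Lambda$. The projection from $q$ of $\Lambda^+$ onto $\Lambda$ is $\rho(y:t)=(y:\lambda(y))$. Since $Z_b$ is complete and misses $q$, for each point $(y:t')\neq q$ of $Z_{b'}$ there is a point $(y:t)\in Z_b$ with $\Xi^k(t'-t)=\Theta$. Therefore $Z_{b'}\cap\Lambda\subset\rho(E)$, where
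$$E=Z_b\cap\Lambda^+\cap\{\Xi^k(t-\lambda)+\Theta=0\}.$$
As $q$ is general, $\Lambda^+\setminus\Lambda$ is a general fibre of the projection from $\Lambda$ to $\P^{|S|-1}$. So it meets $Z_b$ in dimension at most $d-|S|+1$, and $Y$ in dimension at most $d-|S|$.

Let $K$ be the cone over $Y$ with vertex $q$. We have $\rho(E\cap K)\subset\rho(Y\cap\Lambda^+)$. By the last estimate and \eqref{eq:X}, this set has dimension at most $d-|S|$ away from $P$. Since $P\subset K$, the set $(Z_b\cap\Lambda^+)\setminus K$ has dimension at most $\max\{e,d-|S|+1\}$. The forms $\Theta$ have no common zero outside $K$, so for general $\Theta$ the equation of $E$ lowers this bound by one.
\end{proof}

Let $\cV$ be the set of valuations, trivial on $\C$, of the residue fields of the top primes $\gp$, that do not dominate the localization of $A/\gp$ at a maximal ideal. Equivalently, their centre on $Z_a$, or on $Z_b$, is not a point of $P$. Call a tuple $c\equiv a\bmod g$ \emph{admissible} if there are no $\nu\in\cV$ and $p\in P$ such that $\nu(c_j-p_j)>0$ for $n-1$ indices $j$. A \emph{mixture} of two tuples $c$ and $c'$ is a tuple whose $j$-th entry is $c_j$ or $c'_j$, for each $j$.

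\begin{claim}\label{cl:mix}
Let $c\equiv c'\equiv a\bmod g$. If $c$ is an embedding and all mixtures of $c$ and $c'$ are admissible, then $c'$ is an embedding and $c'\sim c$.
\end{claim}
\begin{proof}
We may assume that $c$ and $c'$ differ only in the $i$-th entry. It is enough to show that $A$ is finite over $B_i(c)$. For then Lemma~\ref{lem:conductor} gives $c'_i-c_i\in\gamma_iA\subset B_i(c)$, and Lemma~\ref{lem:shear} applies.

Since $A$ has a finite filtration by quotients of the rings $A/\gp$, with $\gp$ minimal, it suffices to show that each of these is finite over the image $\bar B$ of $B_i(c)$. If $\gp$ is not a top prime then $c\equiv a\bmod\gp$, and we use Lemma~\ref{lem:proj}. Let $\gp$ be a top prime, and let $\nu$ be a valuation of its residue field that dominates the localization of $\bar B$ at a maximal ideal. Then, for some $p\in P$, we have $\nu(c_j-p_j)>0$ for all $j\neq i$. So $\nu\notin\cV$, and the valuation ring contains $A/\gp$. It follows that $A/\gp$ is integral over $\bar B$. It is also essentially of finite type over $\bar B$, hence finite.
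\end{proof}

The mixtures of $a$ and $b$ need not be admissible, so we insert two general tuples $\hat a$ and $\hat b$ between them.

Let $G$ be a general form of large degree in the ideal of $Y$. Then $G(a)$ generates $gA$, and $G$ does not vanish identically on any component of a set $Z_a\cap\Lambda_{p,S}$ unless that component lies in $Y$. Since $b\equiv a\bmod g$, there are forms $\Psi_1,\dots,\Psi_n$ of a common degree, and a form $H$ with no zero on $P$, such that $\deg G+\deg\Psi_j=\deg H+1$ and
$$b_j=a_j+\frac{G\Psi_j}{x_0H}(a).$$
Take general forms $\Phi_1,\dots,\Phi_n$ of the same degree as the $\Psi_j$, and define
$$\hat a_j=a_j+\frac{G\Phi_j}{x_0H}(a).$$

Let $\sigma:W_a\to Z_a$ be the blow up of the ideal sheaf $(G,H)$. Its fibres have dimension at most one. Removing the exceptional Cartier divisor from $\sigma^*G$ and $\sigma^*H$, we get sections $G_1$ and $H_1$ with no common zero. Put $W_a^\circ=\{G_1\neq0\}$. We have
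\begin{equation}\label{eq:W}
\dim\big(W_a^\circ\cap\sigma^{-1}\Lambda_{p,S}\big)\leq d-|S|.
\end{equation}
To see this, note that $W_a^\circ$ misses $\sigma^{-1}P$, and let $T$ be a component of $Z_a\cap\Lambda_{p,S}$ of dimension $d-|S|$. If $T$ meets $P$, then $H$ is not identically zero on $T$. Otherwise $T\not\subset Y$ by \eqref{eq:Y}, and $G$ is not identically zero on $T$. So, by \eqref{eq:X}, the centre of $\sigma$ meets $\Lambda_{p,S}$ in dimension at most $d-|S|-1$, and \eqref{eq:W} follows.

On $W_a$ we have $\hat a_j-p_j=s_{j,p}/(x_0H_1)$, where
$$s_{j,p}=(x_j-p_jx_0)H_1+G_1\Phi_j .$$
Thus $\nu(\hat a_j-p_j)>0$ implies that $s_{j,p}$ vanishes at the centre of $\nu$ on $W_a$. At any point of $W_a^\circ$, the vanishing of $s_{j,p}$ is a condition of codimension one on $\Phi_j$.

Call $\nu\in\cV$ \emph{$a$-near} if its centre on $W_a$ lies on $\{G_1=0\}$. Along this locus $H_1\neq0$, so the map
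$$b=(x_0H_1:x_1H_1+G_1\Psi_1:\dots:x_nH_1+G_1\Psi_n)$$
is defined there and agrees with $\sigma$. This gives the following.
\begin{itemize}
\item[$(*)$] If $\nu$ is $a$-near, its centres on $Z_a$ and $Z_b$ coincide in $\P^n$. If moreover $\nu(\hat a_j-p_j)>0$, this centre lies on $\{x_j=p_jx_0\}$.
\end{itemize}

Thanks to \eqref{eq:Zb}, we can repeat the construction with $a$ and $b$ exchanged. We obtain $\hat b$, $W_b$, $W_b^\circ$ and the notion of a $b$-near valuation, with the same properties. The $2n$ general forms that define $\hat a$ and $\hat b$ are chosen independently. Both tuples are congruent to $a$ modulo $g$.

\begin{claim}\label{cl:adm}
Let $p\in P$, and let $S$ and $S'$ be disjoint sets of indices with $|S|+|S'|=n-1$. No $\nu\in\cV$ satisfies any of the following conditions.
\begin{itemize}
\item[(i)] Its centre on $Z_a$ lies on $\Lambda_{p,S}$, and $\nu(\hat a_j-p_j)>0$ for $j\in S'$.
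\item[(ii)] Its centre on $Z_b$ lies on $\Lambda_{p,S}$, and $\nu(\hat b_j-p_j)>0$ for $j\in S'$.
\item[(iii)] $\nu(\hat a_j-p_j)>0$ for $j\in S$, and $\nu(\hat b_j-p_j)>0$ for $j\in S'$.
\end{itemize}
\end{claim}
\begin{proof}
Suppose (i) holds. If $\nu$ is $a$-near, then by $(*)$ its centre lies on $Z_a\cap\Lambda_{p,S\cup S'}$. By \eqref{eq:X} this set is contained in $P$, because $n-1>d$. This contradicts $\nu\in\cV$. If $\nu$ is not $a$-near, its centre on $W_a$ lies in
$$W_a^\circ\cap\sigma^{-1}\Lambda_{p,S}\cap\{s_{j,p}=0\ \text{ for all } j\in S'\}.$$
By \eqref{eq:W} and the generality of the $\Phi_j$, this set has dimension at most $d-|S|-|S'|<0$, so it is empty. Condition (ii) is excluded in the same way.

Suppose (iii) holds. If $\nu$ is $a$-near, then by $(*)$ it satisfies (ii). If it is $b$-near, it satisfies (i) with $S$ and $S'$ exchanged. If it is neither, consider its centre on the closed graph of the birational map $W_a\dashrightarrow W_b$. This centre lies in $W_a^\circ\times W_b^\circ$ and satisfies $n-1$ equations, each of which is a condition of codimension one on a different general form. This is impossible, since the graph has dimension $d<n-1$.
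\end{proof}

If $\nu(a_j-p_j)>0$ for $j\in S$, then the centre of $\nu$ on $Z_a$ lies on $\Lambda_{p,S}$, and similarly for $b$. So Claim~\ref{cl:adm} shows that all mixtures of $a$ and $\hat a$, of $\hat a$ and $\hat b$, and of $\hat b$ and $b$ are admissible. By Claim~\ref{cl:mix} we conclude that $a\sim\hat a\sim\hat b\sim b$.
\end{proof}

We can now run the induction.

\begin{proposition}\label{pro:main}
Let $A$ be a germ of dimension at most $n-2$. Any two embeddings $a,b\in A^n$ are Cremona equivalent.
\end{proposition}
\begin{proof}
By Noetherian induction we may assume the statement for the germs $A/J$ with $0\neq J\subset\gr$. These have the same closed points as $A$. By Lemma~\ref{lem:base} we may also assume $\gr^2\neq0$. Then Proposition~\ref{pro:nonreduced} or Proposition~\ref{pro:reduced} applies. It provides a nonzero ideal $J\subset\gr$ such that every embedding congruent to $a$ modulo $J$ is equivalent to $a$.

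The reductions of $a$ and $b$ are embeddings of $A/J$. So there is a Cremona transformation $\omega$, which is an open immersion near $b(\Sigma)$, with $\omega\circ b\equiv a\bmod J$. The tuple $\omega\circ b$ is an embedding of $A$, and $b\sim\omega\circ b\sim a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
We may assume that $\Sigma$ is nonempty. Replacing each of its points by a closed point of its closure in $U$, we may assume that it consists of closed points. Choose the hyperplane at infinity away from $\Sigma\cup\varphi(\Sigma)$. The inclusion and $\varphi$ define two embeddings of $A=\O_{X,\Sigma}$. Proposition~\ref{pro:main} gives a Cremona transformation that induces an isomorphism $\O_{\P^n,\varphi(\Sigma)}\to\O_{\P^n,\Sigma}$ lifting $\varphi^*:\O_{X',\varphi(\Sigma)}\to\O_{X,\Sigma}$. It has the required properties on sufficiently small neighbourhoods.
\end{proof}

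\begin{remark}
Each map used in the proof sends the general line through some point of $\P^n$ to itself. So the transformation in Theorem~\ref{th:one} can be taken to be a product of de Jonqui\`eres maps, each biregular at the successive images of $\Sigma$.
\end{remark}

\section{Divisors}

In this section we prove Theorem~\ref{th:two}. Two irreducible hypersurfaces are Cremona equivalent if a Cremona transformation, defined at the generic point of the first, maps it onto the second. We use the following Noether--Fano inequality, see \cite{MP1,MP2}. It is the comparison of effective thresholds on a canonical pair and on a birational model, as in \cite{Me1}. We include the short proof.

\begin{lemma}\label{lem:NF}
Let $D\subset\P^n$ be an irreducible hypersurface of degree $\delta$ with $\mult_xD\leq\delta/(n+1)$ for all $x$. Then every hypersurface $D'$ Cremona equivalent to $D$ has degree at least $\delta$.
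\end{lemma}
\begin{proof}
Put $c=(n+1)/\delta$. The divisor $cD$ has multiplicity at most one everywhere, so the pair $(\P^n,cD)$ is canonical. Indeed, every exceptional divisor is reached by repeatedly blowing up its centre \cite[Lemma 2.45]{KM}, and the multiplicity of the strict transform at the generic points of the successive centres does not increase.

Let $\alpha,\beta:W\to\P^n$ resolve the Cremona transformation, with $W$ smooth, and let $D_W$ be the common strict transform of $D$ and $D'$. Since $K_{\P^n}+cD\sim_\Q0$, the divisor $K_W+cD_W$ is $\Q$-linearly equivalent to an effective one. The same then holds for its push forward $K_{\P^n}+cD'$. Hence $c\deg D'\geq n+1$.
\end{proof}

\begin{proposition}\label{pro:endo}
Let $n\geq2$, let $a\in A^n$ be an embedding of a germ of dimension $n-1$, and let $D$ be a reduced $(n-1)$-dimensional component of $X_a$. Let $f:\P^n\to\P^n$ be given by general forms of degree $m\geq n$, and put $\kappa=2^nn!$. Then $f\circ a$ is an embedding, $\deg f(D)=m^{n-1}\deg D$, and
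$$\mult_yf(D)\leq n\kappa^{n-1}\deg D\quad\text{for all } y.$$
\end{proposition}
\begin{proof}
The map $f$ is finite, it is \'etale at $P$, and $f(P)\subset\Af^n$. Any $n+1$ distinct points impose independent conditions on forms of degree $m$. So for $p\in P$ and $x\neq p$ the equality $f(x)=f(p)$ is a condition of codimension $n$ on $f$. As $\dim X_a=n-1$, the fibre of $f|_{X_a}$ through $p$ is the reduced point $p$. By Nakayama's lemma $f\circ a$ is an embedding. In particular $f|_D$ is birational onto its image, and this gives the degree of $f(D)$.

Similarly, for $n+1$ distinct points to have the same image is a condition of codimension $n^2$, while $\dim D^{n+1}=n^2-1$. So each fibre of $f$ contains at most $n$ points of $D$.

Next we show that the local degree of $f$ is at most $\kappa$ at every point. The local degree is upper semicontinuous in the pair $(f,x)$ and $\P^n$ is complete, so one example is enough. Let $\psi:\P^1\to\P^1$ have degree $m$ and only simple ramification. It induces an endomorphism $f_0$ of $\Sym^n\P^1=\P^n$, given by forms of degree $m$. If $\tau:(\P^1)^n\to\P^n$ is the quotient map, then $f_0\circ\tau=\tau\circ(\psi\times\dots\times\psi)$. Local degrees are multiplicative, so those of $f_0$ are at most $n!\,2^n$.

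It follows that $\gm_x^\kappa\subset\gm_{f(x)}\O_{\P^n,x}$ for all $x$. The projection formula for multiplicities \cite[\S4.3]{Fu}, applied to the finite birational morphism $D\to f(D)$, now gives
$$\mult_yf(D)=\sum_{x}e(\gm_y\O_{D,x})\leq\kappa^{n-1}\sum_{x}\mult_xD\leq n\kappa^{n-1}\deg D,$$
where $x$ runs over $D\cap f^{-1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
For each $m$ with $m^{n-1}\geq n(n+1)\kappa^{n-1}$ choose a map $f_m$ as in Proposition~\ref{pro:endo}. By Lemma~\ref{lem:NF} the hypersurface $f_m(D)$ has minimal degree in its Cremona class. These degrees are all different. So the hypersurfaces $f_m(D)$ are pairwise inequivalent, and hence so are the embeddings $f_m\circ a$. For the second statement, choose a hypersurface $D$ birational to the given variety, and take for $A$ the local ring of $D$ at a point of $D\cap\Af^n$.
\end{proof}

\begin{example}
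We end with one instance on each side of the dichotomy. Let
$$A=\C[x,y,z]_{(x,y,z)}/(y,z)^2$$
be the germ of the first infinitesimal neighbourhood of a line. No projection to a plane embeds it, even generically. Let $u\in\C[x]$ with $u(0)\neq0$ and $\deg u\geq2$, and consider the automorphism of $A$ that fixes $y$ and $z$ and sends $x$ to $x+u(x)y$. The obvious lift $(x+u(x)y,y,z)$ is \'etale at the origin, but it has degree $\deg u$. A birational lift, biregular at the origin, is
$$(x,y,z)\longmapsto\Big(x+u(x)y,\ \frac{u(x)\,y}{u(x+u(x)y)},\ z\Big).$$
It is the conjugate of $(x+y,y,z)$ by $(x,u(x)y,z)$.

On the other hand, the local ring of $\P^1$ at a point embeds in the plane both as the germ of a line and as the germ, at a smooth point, of a rational sextic with ten nodes. By Lemma~\ref{lem:NF} these two embeddings are not Cremona equivalent. By Theorem~\ref{th:one} they become equivalent once the plane is placed in $\P^3$.
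\end{example}

\end{document}
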